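\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm, tikz}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of Suk's bound for the Erd\H os--Szekeres problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suk proved that any $2^{n+o(n)}$ points in general position in the plane include $n$ points in convex position. We give a short proof that quotes no other theorem and yields the bound $2^{n+25\sqrt{n\log n}}$. It follows the lattice path approach of Hu, Shao and Shen, with the longest part of their argument replaced by one use of the pigeonhole principle.
\end{abstract}

\section{Introduction}

A planar point set is in \emph{general position} if it has no collinear triple, and in \emph{convex position} if it is the vertex set of a convex polygon. For $n\geq 3$, write $ES(n)$ for the least number of points in general position that forces a subset of $n$ points in convex position. Erd\H os and Szekeres \cite{es,es2} established that
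\[
2^{n-2}+1\leq ES(n)\leq \binom{2n-4}{n-2}+1,
\]
and they conjectured that the lower bound is the truth.

For eighty years the upper bound was improved only by constant factors. Then Suk \cite{suk} showed that $ES(n)\leq 2^{n+6n^{2/3}\log n}$ for all large $n$. The error term in the exponent was lowered to $O(\sqrt{n\log n})$ by Holmsen, Mojarrad, Pach and Tardos \cite{hmpt}, and recently to $O(n^{1/3})$ by Hu, Shao and Shen \cite{hss}. The purpose of this note is to give a simple proof of the following statement, which implies Suk's inequality for every $n\geq 64$.

\begin{theorem}\label{main}
For every $n\geq 3$, we have $ES(n)\leq 2^{n+25\sqrt{n\log n}}$.
\end{theorem}

The proofs in \cite{suk,hmpt} combine a positive-fraction Erd\H os--Szekeres theorem \cite{pv}, Dilworth's theorem, a cups-caps theorem for transitive colorings, and two different ways of gluing convex chains. Hu, Shao and Shen need none of these. They encode the points by lattice paths, select a large family of paths that are close to one another, and splice cups and caps along common tangents. This produces either a large convex polygon or a large subset with shorter cups and caps, and the step is repeated. Their longest section is the selection of the paths, which takes a large deviation estimate, an adaptive bisection procedure and a rounding scheme.

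We keep their outline, and observe that the selection needs none of this machinery: paths that share every $d$th vertex are already close enough. This observation (Lemma~\ref{select}) and its variant in Section~\ref{remarks} are what is new here. The encoding and the splicing (Lemma~\ref{splice}) are those of \cite{hss}, and Lemma~\ref{reduce} is a cruder form of their geometric reduction theorem. Related encodings were used earlier in \cite{ms,ny,bb}. Everything needed for Theorem~\ref{main} is proved below. Our bound is weaker than that of \cite{hss}, but the variant recovers their error term up to a factor $\log^{2/3}n$. Throughout, $\log$ denotes the binary logarithm.

\section{Notation and tools}

Point sets are finite, nonempty and in general position. After a rotation, we may assume that no two points lie on a vertical line, and we write $p<q$ if $p$ is to the left of $q$. A polygonal path $C=p_0p_1\cdots p_m$ with $p_0<\cdots<p_m$ is a \emph{cup} if the slopes of its edges increase, and a \emph{cap} if they decrease. It \emph{starts} at $p_0$, \emph{ends} at $p_m$, and has \emph{length} $|C|=m$. A single point counts as a cup and a cap of length $0$. A cup and a cap with the same endpoints and total length $m\geq 3$ bound a convex $m$-gon.

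Fix a point set $P$. Let $a$ and $b$ be the lengths of a longest cup and a longest cap in $P$, and put $\ell=\ell(P)=a+b$. For $p\in P$ and $s\in\mathbb R$, define
\begin{align*}
a_p(s)&=\text{the greatest length of a cup in $P$ that ends at $p$ and has all slopes at most $s$},\\
b_p(s)&=\text{the greatest length of a cap in $P$ that starts at $p$ and has all slopes at most $s$}.
\end{align*}
Both functions are nondecreasing. Hence we can choose a lattice path $\gamma_p$ from $(0,0)$ to $(a,b)$, made of $\ell$ unit steps to the right or up, that visits all the points $z_p(s)=(a_p(s),b_p(s))$.

Let $p<q$ be points of $P$, and let $s$ be the slope of $pq$. No other edge at $p$ or $q$ has slope $s$. So the edge $pq$ can be appended to the cup defining $a_p(s)$, and prepended to the cap defining $b_q(s)$. This gives
\begin{equation}\label{cross}
a_q(s)>a_p(s)\qquad\text{and}\qquad b_p(s)>b_q(s).
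\end{equation}
Thus $z_p(s)$ and $z_q(s)$ are incomparable in the coordinatewise order, and so $\gamma_p\neq\gamma_q$. Counting paths, we obtain the classical cups-caps theorem.

\begin{theorem}[\cite{es}]\label{cupscaps}
$|P|\leq\binom{a+b}{a}\leq 2^{\ell}$.
\end{theorem}

Let $d$ be a positive integer. We call a subset $Q\subseteq P$ \emph{$d$-tight} if, for all $p<q$ in $Q$, the two sides of each inequality in \eqref{cross} differ by at most $d$. Here the functions $a_p$ and $b_p$ are still those of $P$.

\begin{lemma}\label{select}
$P$ has a $d$-tight subset with at least $|P|/(d+1)^{\ell/d}$ points.
\end{lemma}

\begin{proof}
Cut every path $\gamma_p$ into pieces of $d$ steps, the last piece possibly shorter. A full piece has between $0$ and $d$ upward steps, so there are at most $(d+1)^{\ell/d}$ possible sequences of cut points. Let $Q$ be a largest set of points whose paths have the same cut points.

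Take $p<q$ in $Q$, let $s$ be the slope of $pq$, and say that $z_p(s)$ lies on the $i$th piece of $\gamma_p$ and $z_q(s)$ on the $j$th piece of $\gamma_q$. If $i\neq j$, then a common cut point lies between $z_p(s)$ and $z_q(s)$ in the coordinatewise order, although they are incomparable. Hence $i=j$. Both points then lie in the axis-parallel rectangle spanned by the two ends of the $i$th piece, and its sides have length at most $d$.
\end{proof}

Inside a tight set, two cups of nearly maximum length can be joined into a third.

\begin{lemma}[cf.~\cite{hss}]\label{splice}
Let $C$ and $C'$ be cups in a $d$-tight set $Q\subseteq P$, with $C$ entirely to the left of $C'$. Then $Q$ contains a cup from the first point of $C$ to the last point of $C'$ of length greater than $|C|+|C'|-a-d$. The same holds for caps, with $b$ in place of $a$.
\end{lemma}

\begin{proof}
The lower boundary of the convex hull of $C\cup C'$ has an edge $pq$ with $p\in C$ and $q\in C'$. Let $s$ be its slope. All other vertices of the two cups lie above the line $pq$. Hence $p$ divides $C$ into an initial part $C_1$ with slopes less than $s$ and a final part $C_2$ with slopes greater than $s$, and $q$ divides $C'$ into $C_1'$ and $C_2'$ in the same way. See Figure~\ref{splicepic}.

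Now $C_1$, $pq$ and $C_2'$ form a cup with the required endpoints. By definition, $|C_1'|\leq a_q(s)$. Also $a_p(s)+|C_2|\leq a$, since $C_2$ can be appended to the cup defining $a_p(s)$. So the number of discarded edges is
\[
|C_2|+|C_1'|\leq a+a_q(s)-a_p(s)\leq a+d,
\]
and one edge has been added.

For caps, rotate the plane by $180^\circ$. This preserves slopes and exchanges cups with caps, left with right, and $a_p$ with $b_p$. In particular, $Q$ remains $d$-tight.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[dotted] (-0.3,0)--(7.1,0);
\draw[thick] (0,1.6)--(0.4,0.7)--(1,0.15)--(1.7,0)--(5.1,0)--(5.8,0.15)--(6.4,0.7)--(6.8,1.6);
\draw[dashed] (1.7,0)--(2.4,0.25)--(2.9,0.9);
\draw[dashed] (4,1.2)--(4.4,0.45)--(5.1,0);
\foreach \x/\y in {0/1.6,0.4/0.7,1/0.15,1.7/0,2.4/0.25,2.9/0.9,4/1.2,4.4/0.45,5.1/0,5.8/0.15,6.4/0.7,6.8/1.6}
  \fill (\x,\y) circle (1.5pt);
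\node[below] at (1.7,0) {$p$};
\node[below] at (5.1,0) {$q$};
\node at (0.8,0.95) {$C_1$};
\node at (2.3,0.75) {$C_2$};
\node at (4.65,0.85) {$C_1'$};
\node at (6.05,0.95) {$C_2'$};
\end{tikzpicture}
\caption{Splicing two cups. The dashed parts are discarded.}\label{splicepic}
\end{figure}

\section{Proof of Theorem \ref{main}}

If $\ell(P)$ is not much larger than $n$, then Theorem~\ref{cupscaps} already gives what we want. Otherwise we lower $\ell(P)$ by passing to a subset.

\begin{lemma}\label{reduce}
Suppose that $P$ has no $n$ points in convex position and that $\ell(P)\geq n+6d$. Then every $d$-tight set $Q\subseteq P$ has a subset $P'$ with $|P'|\geq |Q|/6$ and $\ell(P')\leq \ell(P)-d$.
\end{lemma}

\begin{proof}
If $|Q|=1$, take $P'=Q$. Otherwise, split $Q$ by a vertical line into a left part $L$ and a right part $R$, each with at least $|Q|/3$ points. Call a cup \emph{long} if its length exceeds $a-d$, and a cap \emph{long} if its length exceeds $b-d$.

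Suppose that some point $u$ starts both a long cup and a long cap in $L$, and that some point $v$ ends both a long cup and a long cap in $R$. By Lemma~\ref{splice}, $u$ and $v$ are joined by a cup of length greater than $a-3d$ and by a cap of length greater than $b-3d$. These bound a convex polygon with more than $\ell(P)-6d\geq n$ vertices, a contradiction.

So one of $u$ and $v$ does not exist. If $u$ does not exist, then at least half of the points of $L$ start no long cup in $L$, or at least half of them start no long cap in $L$. Let $P'$ consist of these points. It contains no long cup in the first case and no long cap in the second, so $\ell(P')\leq\ell(P)-d$. If $v$ does not exist, argue in the same way with the points of $R$ at which no long cup, or no long cap, ends.
\end{proof}

Now let $P_0$ be a set with no $n$ points in convex position, and put $c=12\sqrt{n\log n}$. We construct sets $P_0\supset P_1\supset\cdots$ and write $x_i=\ell(P_i)-n$. Every cup and cap in $P_0$ has length less than $n$, so $x_i<n$.

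As long as $x_i>c$, let $d=\lfloor x_i/6\rfloor$. The inequalities $c<x_i<n$ force $x_i\geq 35$, and therefore $x_i/7\leq d\leq n/6$. Applying Lemmas~\ref{select} and~\ref{reduce} to $P=P_i$, we get a subset $P_{i+1}$ with $x_{i+1}\leq\frac67x_i$ and
\[
\log\frac{|P_i|}{|P_{i+1}|}\leq\log 6+\frac{2n}{d}\log(d+1)\leq\frac{3n\log n}{d}\leq\frac{21\,n\log n}{x_i}.
\]
The process stops at a set $P_k$ with $x_k\leq c$, and Theorem~\ref{cupscaps} gives $\log|P_k|\leq n+c$. Since $x_i>(7/6)^{k-1-i}c$ for $i<k$, we have $\sum_{i<k}1/x_i\leq 7/c$. Consequently,
\[
\log|P_0|\leq n+c+\frac{147\,n\log n}{c}=n+24.25\sqrt{n\log n}.
\]
Hence $ES(n)\leq 2^{n+24.25\sqrt{n\log n}}+1\leq 2^{n+25\sqrt{n\log n}}$. \qed

\section{Concluding remarks}\label{remarks}

Letting each path choose its own cut points in Lemma~\ref{select} improves the bound to
\[
ES(n)\leq 2^{n+O(n^{1/3}\log^{2/3}n)},
\]
which is close to the result of \cite{hss}. As in that paper, the gain comes from the fact that few paths oscillate much.

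Let $P$ have no $n$ points in convex position, and suppose that $x=\ell-n\geq 12$. Put $h=\lfloor x/12\rfloor$ and $m=\lceil 2\sqrt{nx}/h\rceil=O(\sqrt{n/x})$. Call $i-j$ the \emph{height} of the lattice point $(i,j)$. Walk along $\gamma_p$ and make a cut whenever the height differs by $h$ from its value at the previous cut (initially, at the origin), making at most $m$ cuts. A cut is specified by its position along the path and a sign, so there are at most $(2\ell+1)^m\leq(4n)^m$ sequences of cut points. Again let $Q$ be a largest set of points whose paths have the same cut points.

If there are fewer than $m$ cuts, then the height on each piece stays within $h$ of its initial value. As in Lemma~\ref{select}, $z_p(s)$ and $z_q(s)$ lie on corresponding pieces, so their heights differ by at most $2h$. This difference equals $(a_q(s)-a_p(s))+(b_p(s)-b_q(s))$. Hence $Q$ is $2h$-tight, and Lemma~\ref{reduce} lowers $x$ by at least $2h\geq x/12$.

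If there are $m$ cuts, exchange the two kinds of steps on each of the first $m$ pieces that ends at a smaller height than it starts. This maps the paths of $Q$ injectively to sequences of $\ell$ steps that have height $mh$ at the position of the last cut. By Hoeffding's inequality \cite{hoeff}, a sum of $t$ independent uniform signs is at least $y\geq 0$ with probability at most $e^{-y^2/(2t)}$. Here $t\leq 2n$, so $|Q|\leq 2^{\ell}e^{-(mh)^2/(4n)}\leq 2^{\ell-x}=2^n$, and we stop.

Each round therefore lowers $\log|P|$ by $O(\sqrt{n/x}\,\log n)$, and either shrinks $x$ by a constant factor or leaves at most $2^n$ points. For large $n$, run the process while $x>c=n^{1/3}\log^{2/3}n$. The total loss is $O(\sqrt{n/c}\,\log n)=O(c)$, and the last set has at most $2^{n+c}$ points. This gives the stated bound.

\end{document}
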